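\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mt}{\mathrm{t}}

\begin{document}

\title{Sharp bounds for the conservation laws of the nonlinear
Schr\"{o}dinger equation in Miwa variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Miwa-shift generating function of the constants of motion is studied for
the scalar, vector and matrix nonlinear Schr\"{o}dinger equations. In the
defocusing case its even coefficients are shown to obey
$E_{2n}\ge C_n\int\tr(q^*q)^{n+1}\dd x$, where $C_n$ is the Catalan number.
The constant is the best possible. We also find all linear combinations of
the constants of motion that are bounded below by their dispersionless values.
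\end{abstract}

\section{Introduction.}

This paper is about the constants of motion of the nonlinear
Schr\"{o}dinger equation (NLSE)
\begin{equation}
iq_t+q_{xx}+2qrq=0,\qquad -ir_t+r_{xx}+2rqr=0,
\label{nlse}
\end{equation}
where $q$ and $r$ are $M\times N$ and $N\times M$ matrices. The scalar
equation corresponds to $M=N=1$ and the vector one to $N=1$. The reduction
$r=-q^*$, where the star is the Hermitian conjugation, gives the defocusing
NLSE.

In the inverse scattering method the constants of motion come from the
expansion of the transmission coefficient \cite{FT}. They can also be found by
embedding the NLSE into the AKNS hierarchy. In this way Pritula and
Vekslerchik \cite{PV} proved that the conserved densities of the scalar
equation are generated by $q(\mt+i[\zeta])\,r(\mt)$, where $[\zeta]$ is a Miwa
shift of the times. The currents for the other flows were stated in
\cite{V12}, and the matrix hierarchy was written in Miwa variables in
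\cite{DM}.

These formulae show that the coefficients $E_m$ of the generating function are
conserved, but not what they control. For the defocusing equation the energy
$E_2=\int(|q_x|^2+|q|^4)\dd x$ visibly bounds $\int|q|^4\dd x$. The higher
constants contain terms of both signs. For example, for real scalar $q$,
\[
E_6=\int\left(q_{xxx}^2+14q^2q_{xx}^2-7q_x^4+70q^4q_x^2+5q^8\right)\dd x .
\]
Such terms are usually absorbed by interpolation. The resulting Sobolev bounds,
as well as their extensions to fractional and negative orders
\cite{Mo,KT,KVZ,BD}, require small data or depend on lower norms of the
solution. Recently Klaus \cite{Kl} built nonnegative conserved densities for
the scalar equation, as sums of squares of combinations of Weyl functions.

Our aim is to give the optimal bound. We prove that, for all $n$, $M$, $N$
and for data of any size, the total contribution to $E_{2n}$ of the terms
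containing derivatives is nonnegative. We also determine all linear
combinations of the $E_m$ with this property. To our knowledge this is new
already for the scalar equation. The closest sharp result that we know is
the pointwise bound for scalar reflectionless Dirac potentials
\cite{RZ,Re}, whose counterpart here is the limit $n\to\infty$.

The proof follows the pattern of the sharp Lieb--Thirring inequalities, in
which a trace formula gives one basic estimate \cite{LT,LW} and integration
over a parameter gives the others \cite{AL}. That argument uses monotonicity
of the spectrum with respect to the potential, which the Dirac operator lacks.
We replace it by monotonicity with respect to a weight that multiplies the
spectral parameter, and we adapt the weight to the potential.

\section{Functional representation of the AKNS hierarchy.}

Let $\mt=(t_1,t_2,\dots)$, with $t_1=x$ and $t_2=t$, and let
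\[
f^{\pm}=f(\mt\pm i[\zeta])
=f(t_1\pm i\zeta,\;t_2\pm i\zeta^2/2,\;t_3\pm i\zeta^3/3,\dots),
\]
understood as a formal series in $\zeta$. The flows
$\partial_k=\partial/\partial t_k$ of the hierarchy are commuting derivations
of the algebra of differential polynomials in $q$ and $r$. They satisfy
\begin{equation}
i\zeta q_x=q-q^-+\zeta^2qr^-q,\qquad
-i\zeta r_x=r-r^++\zeta^2rq^+r
\label{fr}
\end{equation}
(see \cite{V99,PV} and, for matrices, \cite{DM}). The terms of order $\zeta^2$
give (\ref{nlse}). Shifting the arguments in (\ref{fr}) we get
\begin{equation}
i\zeta q^+_x=q^+-q+\zeta^2q^+rq^+,\qquad
-i\zeta r^-_x=r^--r+\zeta^2r^-qr^- .
\label{frs}
\end{equation}
Hence $q^+=\sum_{m\ge0}q_m\zeta^m$, where
\begin{equation}
q_0=q,\qquad q_{m+1}=i\partial_xq_m-\sum_{j+l=m-1}q_j\,r\,q_l .
\label{rec}
\end{equation}
If $r=-q^*$, the second equation in (\ref{frs}) gives
$r^-=-\sum_m q_m^*\zeta^m$.

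\section{Conservation laws.}

We first extend the formula of \cite{PV} to matrices and to two independent
shifts. In this section $f^+$ means $f(\mt+i[\zeta])$ and $\hat f$ means
$f(\mt-i[\eta])$. Put $S=1+\zeta\eta\,q^+\hat r$ and
\[
J(\zeta)=\tr q^+r=\sum_mJ_m\zeta^m,\qquad
K=\tr\left(q^+\hat r\,S^{-1}\right)=\sum_{j,l}K_{jl}\zeta^j\eta^l,
\]
and let $\Lambda(\zeta,\eta)=\ln\det S$. At $\eta=0$ the function $K$ reduces
to $J$.

\begin{proposition}\label{prop}
The following identities hold:
\begin{align}
J(\zeta)-\hat J(\zeta)&=i\zeta^{-1}\partial_x\Lambda(\zeta,\eta),
\label{cons}\\
K&=\frac{\zeta J(\zeta)-\eta J(\eta)}{\zeta-\eta}
-i\partial_x\,\frac{\Lambda(\zeta,\eta)-\Lambda(\eta,\eta)}{\zeta-\eta}.
\label{two}
\end{align}
Consequently every $J_m$ is a conserved density of every flow, and $K_{jl}$
differs from $J_{j+l}$ by a total $x$-derivative.
\end{proposition}

\noindent{\it Proof.} Let $A=\zeta q^+$ and $B=\eta\hat r$. Suppose that
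\[
iA_x=\alpha A-u+AvA,\qquad -iB_x=\beta B-v+BuB
\]
with scalar $\alpha,\beta$. Then $iS_x=(\alpha-\beta)AB+AvS-SuB$, so that
\[
i\Lambda_x=(\alpha-\beta)\zeta\eta K+\tr Av-\tr uB .
\]
By (\ref{frs}) we may take $(\alpha,\beta,u,v)=(\zeta^{-1},\eta^{-1},q,r)$.
By (\ref{fr}), with the parameter $\eta$ at the point $\mt+i[\zeta]$ and the
parameter $\zeta$ at the point $\mt-i[\eta]$, we may also take
$(\eta^{-1},\zeta^{-1},\zeta\hat q^+/\eta,\eta\hat r^+/\zeta)$. With
$\tilde J=\tr q\hat r$ these choices give
\begin{align}
i\Lambda_x&=(\eta-\zeta)K+\zeta J-\eta\tilde J,\label{L1}\\
i\Lambda_x&=(\zeta-\eta)K+\eta\tilde J^+-\zeta\hat J .\label{L2}
\end{align}
Subtracting from (\ref{L1}) its value at $\zeta=\eta$ we obtain (\ref{two}).
The sum of (\ref{L1}) and (\ref{L2}) is
\[
2i\Lambda_x=\zeta(J-\hat J)+\eta(\tilde J^+-\tilde J).
\]
For $\rho=\tr qr$, equations (\ref{fr}) and (\ref{frs}) give
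$i\zeta J_x=\rho^+-\rho$ and $i\eta\tilde J_x=\rho-\hat\rho$. So the two terms
on the right have the same $x$-derivative. Their coefficients are differential
polynomials without constant terms, hence the two terms are equal. This proves
(\ref{cons}).

The coefficient of $\eta^k$ in $J-\hat J$ is $(i/k)\partial_kJ$ plus
derivatives of $J$ with respect to $t_1,\dots,t_{k-1}$. By induction
$\partial_kJ$ is a total $x$-derivative. $\square$

\medskip

In the defocusing vector case ($N=1$, $r=-q^*$) we can expand $K$ in a
geometric series and obtain
\begin{equation}
-K_{nn}=\sum_{p=1}^{n+1}\Bigl|\sum_{m_1+\dots+m_p=n+1-p}
q_{m_1}\otimes\dots\otimes q_{m_p}\Bigr|^2 .
\label{sos}
\end{equation}
Thus each even conservation law has a density which is a sum of squares.

The ideas of this section are known. For scalars, (\ref{cons}) is a form of
the differential Fay identity, and Riccati equations are paired to produce
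squares in \cite{Kl}. The last term of (\ref{sos}) is $|q|^{2n+2}$, so
(\ref{sos}) gives the bound (\ref{main}) below with the constant $1$, and only
for vectors. The true constant grows like $4^nn^{-3/2}$, and we obtain it by
another method.

\section{Sharp bounds.}

From now on $r=-q^*$, and $q(x)$ is either a Schwartz function or a smooth
periodic function. In the latter case integrals over $x$ are taken over a
period. We write $|q|=(q^*q)^{1/2}$ and $\|q\|^2=\int\tr q^*q\dd x$. The
constants of motion are
\[
E_m=-\int J_m\dd x=\int\tr q^*q_m\dd x .
\]
If the derivatives in (\ref{rec}) are dropped, then $q_{2n+1}=0$ and
\[
q_{2n}=C_n\,q(q^*q)^n,\qquad C_n=\frac{(2n)!}{n!\,(n+1)!}.
\]
So the part of $E_m$ that contains derivatives is
\[
D_{2n}=E_{2n}-C_n\int\tr|q|^{2n+2}\dd x,\qquad D_{2n+1}=E_{2n+1}.
\]
In particular $E_0=\|q\|^2$, $D_0=0$ and $D_2=\|q_x\|^2$. Our main result is
the following.

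\begin{theorem}\label{thm}
{\rm (a)} For all $n\ge0$ and all $M,N$,
\begin{equation}
E_{2n}\ge C_n\int\tr|q|^{2n+2}\dd x .
\label{main}
\end{equation}
The constant $C_n$ cannot be increased, on the line or for any period.
For $n\ge1$ and $q\not\equiv0$ one has
\begin{equation}
D_{2n}\ge\frac{(n+1)(2n+1)C_n}{6^n}\,\frac{\|q_x\|^{2n}}{\|q\|^{2n-2}},
\label{rem}
\end{equation}
so equality in (\ref{main}) with $n\ge1$ holds only for constant $q$.

{\rm (b)} Let $c_0,c_1,\dots$ be finitely many real numbers and
$\Phi(s)=\sum_nc_{2n}C_ns^{2n+2}$. The inequality
\begin{equation}
\sum_mc_mE_m\ge\int\tr\Phi(|q|)\dd x
\label{gen}
\end{equation}
holds for all $q$ if and only if $c_m=0$ for odd $m$ and $\Phi'''(s)\ge0$ for
$s\ge0$.
\end{theorem}

Constant potentials turn (\ref{gen}) into an equality, so $\Phi$ cannot be
replaced by a larger function. Part (a) says that the even coefficients of the
integrated generating function $-\int J(\zeta)\dd x$ majorize those of
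\[
\int\tr\frac{1-\sqrt{1-4\zeta^2q^*q}}{2\zeta^2}\dd x .
\]

It is enough to prove the inequalities for compactly supported $q$. Schwartz
functions then follow by density. For a periodic $q$, multiply it by a cutoff
which equals $1$ on $l$ periods and has edges of a fixed shape. Every integral
that occurs becomes $l$ times its value over a period plus $O(1)$, and we
divide by $l$ and let $l\to\infty$. Conversely, a compactly supported function
can be continued periodically. Thus in (b) one may read ``all $q$'' either as
all Schwartz functions or as all periodic functions of all periods.

\section{Scattering problem with a weight.}

Let $q$ be smooth and supported in $(0,L)$. Let
$W(x)=\operatorname{diag}(W_1,W_2)$ be a smooth Hermitian matrix with blocks of
sizes $N$ and $M$, such that $W\ge1$. Consider on $[0,L]$ the problem
\begin{equation}
T_x=i\sigma\left[\frac z2\,W-\begin{pmatrix}0&q^*\\ q&0\end{pmatrix}\right]T,
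\qquad T(L)=1,\qquad \sigma=\operatorname{diag}(1_N,-1_M).
\label{sp}
\end{equation}
For $W=1$ it is the Zakharov--Shabat problem of the NLSE. For that weight we
put
\[
a(k)=\det T_{11}\big|_{x=0,\,z=k},\qquad \mu(k)=\frac1\pi\ln|a(k)|,
\qquad k\in\mathbb{R}.
\]
Theorem \ref{thm} will be deduced from the following estimate.

\begin{theorem}\label{key}
For $R>0$ let $\phi_R(k)=(1-4R^2/k^2)^{1/2}$ if $|k|>2R$, and $\phi_R(k)=0$
otherwise. Then
\begin{equation}
\int_{-\infty}^{\infty}\phi_R(k)\,\mu(k)\dd k\;\ge\;\int\tr\,(|q|-R)_+^2\dd x .
\label{keyineq}
\end{equation}
\end{theorem}

We begin with some general properties of (\ref{sp}). It implies
$(T^*\sigma T)_x=-\im z\;T^*WT$. Hence for $\im z\ge0$
\begin{equation}
T_{11}^*T_{11}-T_{21}^*T_{21}\ge1,
\label{J}
\end{equation}
and for real $z$ we have $T^*\sigma T=\sigma$, with equality in (\ref{J}).
Therefore $G=T_{21}T_{11}^{-1}$ is analytic in $z$ near the closed upper
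half-plane, and its operator norm is less than $1$ for $\im z\ge0$. It solves
\begin{equation}
iG_x=z\,\mathcal{W}G-q-Gq^*G,\qquad G(L)=0,
\label{ric}
\end{equation}
where $\mathcal{W}G=\frac12(W_2G+GW_1)$. For the Hilbert--Schmidt product
$\mathcal{W}$ is self-adjoint and $\mathcal{W}\ge1$. When $W=1$ and
$z=1/\zeta$, (\ref{ric}) is the equation (\ref{frs}) for $\zeta q^+$.

Define
\[
f_W(z)=\int_0^L\tr q^*G\dd x,\qquad
g_W(z)=\frac z4\int_0^L\tr W\dd x-f_W(z).
\]
The function $f_W$ is bounded for $\im z\ge0$. Since
$(\ln\det T_{11})_x=\frac{iz}2\tr W_1-i\tr q^*G$ and
$(\ln\det T)_x=\frac{iz}2(\tr W_1-\tr W_2)$, we have at $x=0$
\begin{equation}
-ig_W=\ln\det T_{11}-\tfrac12\ln\det T .
\label{g}
\end{equation}
For real $k$ this and (\ref{J}) give
\begin{equation}
-\im f_W(k)=\ln|\det T_{11}(0,k)|\ge0,\qquad -\im f_1(k)=\pi\mu(k).
\label{imf}
\end{equation}

The first lemma contains the classical trace identities \cite{FT}. We include
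a proof which covers matrices.

\begin{lemma}\label{l1}
The function $\mu$ is nonnegative and rapidly decreasing, and
$E_m=\int k^m\mu(k)\dd k$.
\end{lemma}

\noindent{\it Proof.} Let $W=1$, $\im z\ge0$ and $|z|\ge1$. Put
$G_n=\sum_{m<n}q_mz^{-m-1}$ and $u=G-G_n$. By (\ref{rec}) and (\ref{ric}),
\[
iu_x=zu-uq^*G-G_nq^*u+O(|z|^{-n}),\qquad u(L)=0 .
\]
Hence $(\tr u^*u)_x\ge-c\tr u^*u-c|z|^{-2n}$, and Gronwall's inequality gives
$u=O(|z|^{-n})$ uniformly. As $n$ is arbitrary,
$f_1(z)\sim\sum_mE_mz^{-m-1}$ in the closed half-plane.

All $q_m$ vanish at $x=0$, so $G(0,k)$ decreases rapidly. So does $\mu$,
because $|a|^{-2}=\det(1-G^*G)|_{x=0}$. By (\ref{imf}) and the Poisson formula,
$f_1(z)=\int\mu(k)(z-k)^{-1}\dd k$. It remains to compare the expansions at
infinity. $\square$

\begin{lemma}\label{l2}
As $\kappa\to+\infty$,
\[
i\kappa f_W(i\kappa)\to e_W:=\int\tr\left(q^*\,\mathcal{W}^{-1}q\right)\dd x .
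\]
\end{lemma}

\noindent{\it Proof.} Since $\mathcal{W}\ge1$, a solution of
$u_x=\kappa\mathcal{W}u+b$ with $u(L)=0$ satisfies
$\sup|u|\le\kappa^{-1}\sup|b|$ in the Hilbert--Schmidt norm. For $z=i\kappa$
equation (\ref{ric}) has this form with the bounded term $b=iq+iGq^*G$, so
$G=O(\kappa^{-1})$. Now let $p=\mathcal{W}^{-1}q$. The function
$u=G+ip/\kappa$ solves the same problem with
$b=iGq^*G+ip_x/\kappa=O(\kappa^{-1})$. Thus
$G=p/(i\kappa)+O(\kappa^{-2})$. $\square$

\medskip

The next lemma is a comparison theorem of Sturm type.

\begin{lemma}\label{l3}
For real $k$ one has $k\,\re\left[g_W(k)-g_1(k)\right]\ge0$.
\end{lemma}

\noindent{\it Proof.} Use the weights $1+\tau(W-1)$ with $0\le\tau\le1$, and
denote $\partial/\partial\tau$ by a dot. From (\ref{sp}) and
$T^{-1}=\sigma T^*\sigma$ we get
$(T^{-1}\dot T)_x=\frac{ik}2\sigma T^*(W-1)T$. Hence at $x=0$
\[
\dot T=-\frac{ik}2\,T\sigma P,\qquad P=\int_0^LT^*(W-1)T\dd x\ge0 .
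\]
With $Z=T_{11}^{-1}T_{12}$, taken at $x=0$, it follows that
\[
\partial_\tau\ln\det T_{11}=-\frac{ik}2\tr(P_{11}-ZP_{21}),\qquad
\partial_\tau\ln\det T=-\frac{ik}2(\tr P_{11}-\tr P_{22}).
\]
Then (\ref{g}) gives
\[
\re\dot g=\frac k4\,\tr\left[\begin{pmatrix}1&-Z\\-Z^*&1\end{pmatrix}P\right].
\]
The identity $T\sigma T^*=\sigma$ yields
$T_{11}T_{11}^*-T_{12}T_{12}^*=1$, whence $ZZ^*<1$. So both matrices under the
trace are nonnegative, and $k\re\dot g\ge0$. Integration over $\tau$ completes
the proof. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{key}.} Let $w=\int_0^L\tr(W-1)\dd x$. Let
$\omega=\sqrt{z^2-4R^2}$ be the branch in the upper half-plane with
$\omega\sim z$ at infinity, and put
\[
F(z)=\frac\omega z\,(g_W-g_1)-\frac w4\,z
=\frac w4\,(\omega-z)+\frac\omega z\,(f_1-f_W).
\]
The weight drops out of (\ref{sp}) at $z=0$, so $f_W(0)=f_1(0)$ and $F$ has no
pole there. Thus $F$ is analytic for $\im z>0$, and is bounded and continuous
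for $\im z\ge0$.

If $0<|k|<2R$, then $\omega=i\sqrt{4R^2-k^2}$ and, by Lemma \ref{l3},
\[
\im F(k)=\sqrt{4R^2-k^2}\;\frac{\re(g_W-g_1)}{k}\ge0 .
\]
If $|k|>2R$, then $\omega/k=\phi_R(k)$ and, by (\ref{imf}),
\[
\im F(k)=\phi_R\,(\im f_1-\im f_W)\ge-\pi\phi_R\,\mu .
\]
So $\im F\ge-\pi\phi_R\mu$ on the whole real axis, and the Poisson formula
gives
\[
\kappa\im F(i\kappa)
=\frac1\pi\int\frac{\kappa^2}{k^2+\kappa^2}\im F(k)\dd k
\ge-\int\phi_R\,\mu\dd k .
\]
By Lemma \ref{l2} the left-hand side tends to $\frac12R^2w-E_0+e_W$ as
$\kappa\to\infty$. Therefore
\begin{equation}
\int\phi_R\,\mu\dd k\ge
\int_0^L\left[\tr q^*q-\tr\left(q^*\mathcal{W}^{-1}q\right)
-\frac{R^2}2\tr(W-1)\right]\dd x .
\label{var}
\end{equation}
The left-hand side does not depend on $W$. The right-hand side is continuous
under uniform convergence of $W$, so (\ref{var}) holds for all continuous
weights $W\ge1$.

Now take
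\[
W_1=\theta\left(\sqrt{q^*q}\right),\qquad
W_2=\theta\left(\sqrt{qq^*}\right),\qquad \theta(s)=\max(1,s/R).
\]
Then $W_2q=qW_1$, and so $\mathcal{W}^{-1}q=qW_1^{-1}$. A singular value
$s\le R$ of $q$ contributes nothing to the integrand in (\ref{var}). A singular
value $s>R$ contributes
\[
s^2-Rs-R^2(s/R-1)=(s-R)^2 .
\]
This is (\ref{keyineq}). $\square$

\section{Proof of the main result.}

\paragraph{The inequalities.}
Let $q$ be compactly supported, and let $\Delta(R)$ be the left-hand side of
(\ref{keyineq}) minus the right-hand side. By Theorem \ref{key} and Lemma
\ref{l1},
\[
0\le\Delta(R)\le E_0 .
\]
For $\Phi_n(s)=C_ns^{2n+2}$ with $n\ge1$ we have
\begin{equation}
\Phi_n(s)=\frac12\int_0^\infty\Phi_n'''(R)\,(s-R)_+^2\dd R,\qquad
k^{2n}=\frac12\int_0^\infty\Phi_n'''(R)\,\phi_R(k)\dd R .
\label{mix}
\end{equation}
The first identity is Taylor's formula. The second follows from the beta
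integral
\[
\int_0^\infty R^{2n-1}\phi_R(k)\dd R
=\frac{k^{2n}}{2\cdot4^n}\,\mathrm{B}\left(n,\tfrac32\right)
=\frac{n!\,(n-1)!}{2\,(2n+1)!}\,k^{2n}.
\]
Lemma \ref{l1} and (\ref{mix}) give the representation
\begin{equation}
D_{2n}=\frac12\int_0^\infty\Phi_n'''(R)\,\Delta(R)\dd R ,
\label{rep}
\end{equation}
which is trivially true for $n=0$ as well. This proves (\ref{main}). Taking
linear combinations in (\ref{rep}) proves the sufficiency in (b).

To get (\ref{rem}), define $R_0\ge0$ by $6R_0^2E_0=D_2$. Put
$\delta(R)=\Delta(R)-E_0$ for $R<R_0$ and $\delta(R)=\Delta(R)$ for $R>R_0$.
Equation (\ref{rep}) with $n=1$ reads $D_2=12\int R\Delta\dd R$, so
$\int R\,\delta\dd R=0$. Since $\delta\le0$ below $R_0$ and $\delta\ge0$ above
it,
\[
\int R^{2n-1}\delta\dd R=\int\left(R^{2n-2}-R_0^{2n-2}\right)R\,\delta\dd R\ge0 .
\]
Hence
$D_{2n}\ge\frac12E_0\Phi_n''(R_0)=(n+1)(2n+1)C_nE_0R_0^{2n}$, which is
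(\ref{rem}).

\paragraph{Sharpness.}
In the periodic case constants give equality in (\ref{main}). On the line take
$q(\epsilon x)$ with a fixed $q\not\equiv0$. Then $\epsilon D_{2n}\to0$ as
$\epsilon\to0$, while $\epsilon\int\tr|q(\epsilon x)|^{2n+2}\dd x$ is a positive
constant.

\paragraph{Necessity in (b).}
Assume that $\sum c_mD_m\ge0$ for all periodic $q$. We use matrices with one
nonzero entry, that is, scalar potentials. The formal series $G=\zeta q^+$ in
$1/z=\zeta$ is the unique solution of $iG_x=zG-q-\bar qG^2$. For a constant
$q=s>0$ it equals $G_0(z)$, where
\[
sG_0=\frac{z-\omega}2=\sum_n\Phi_n(s)\,z^{-2n-1},\qquad
\omega=\sqrt{z^2-4s^2}.
\]

For $q=se^{-ivx}$ we have $G=e^{-ivx}G_0(z-v)$. Hence, per unit length,
\[
\sum_mc_mD_m=v\sum_n(2n+1)\,c_{2n+1}\Phi_n(s)+O(v^2).
\]
As $v$ can be small and of either sign, and $s$ is arbitrary, all $c_{2n+1}$
vanish.

Next let $q=s(y)$, where $y=\epsilon x$ and $s>0$ is periodic. Write
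$G=G_0+\epsilon G^{(1)}+\epsilon^2G^{(2)}+\cdots$; each coefficient in $1/z$ is a
polynomial in $\epsilon$. With primes for $y$-derivatives,
\[
\omega G^{(1)}=iG_0'=\frac{izs'G_0}{s\omega},\qquad
\omega G^{(2)}=i\bigl(G^{(1)}\bigr)'+s\bigl(G^{(1)}\bigr)^2 .
\]
The function $sG^{(1)}$ is a total derivative. Integrating by parts and using
$(s/\omega)'=z^2s'/\omega^3$ and $zG_0/s=1+G_0^2$, we find
\[
\int sG^{(2)}\dd y
=\int\frac{z^2s'^2}{\omega^5}\left(\frac{zG_0}s-G_0^2\right)\dd y
=\int\frac{z^2s'^2}{\omega^5}\dd y .
\]
On the other hand $\partial_s^3(sG_0)=24sz^2\omega^{-5}$. Comparing the
coefficients we obtain
\[
\sum_nc_{2n}D_{2n}=\epsilon\int\frac{\Phi'''(s)}{24s}\,s'^2\dd y+O(\epsilon^2).
\]
If $\Phi'''(s_0)<0$ for some $s_0>0$, this is negative for a nonconstant $s(y)$
close to $s_0$ and small $\epsilon$. The proof of Theorem \ref{thm} is complete.
$\square$

\section{Consequences.}

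\paragraph{Coercivity without lower-order terms.}
Let $n\ge1$, $X=\|\partial_x^nq\|^2$ and $Y=\int\tr|q|^{2n+2}\dd x$. Then
\begin{equation}
c^{-1}(X+Y)\le E_{2n}\le c\,(X+Y),
\label{coer}
\end{equation}
where $c$ depends only on $n,M,N$, and not on the period or on any norm of $q$.

As before, it suffices to take compactly supported $q$. By Proposition
\ref{prop}, $E_{2n}=-\int K_{nn}\dd x$. So $E_{2n}-X$ is a sum of integrals of
monomials of degrees $d\ge4$, each with $2n+2-d$ derivatives and at most $n$ of
them on any factor. The H\"older inequality and the Gagliardo--Nirenberg
inequalities
\[
\|\partial_x^jq\|_{L^{(2n+2)/(j+1)}}\le
c\,\|\partial_x^nq\|_{L^2}^{j/n}\,\|q\|_{L^{2n+2}}^{1-j/n},\qquad 0\le j\le n,
\]
bound such an integral by $cX^\nu Y^{1-\nu}$ with $\nu=(2n+2-d)/(2n)<1$. Thus
$|E_{2n}-X|\le X/2+cY$. Together with $Y\le E_{2n}/C_n$ this gives
(\ref{coer}).

\paragraph{Semiclassical limit.}
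Let $u$ be a Schwartz or smooth periodic solution of
$i\hbar u_t+\hbar^2u_{xx}=2uu^*u$ whose initial value $u_0$ does not depend on
$\hbar$. Then $q=u(\hbar x,\hbar t)$ solves the defocusing NLSE. Every monomial
of $D_{2n}$ contains at least two derivatives. Hence the conservation of
$E_{2n}$ and (\ref{main}) give, as $\hbar\to0$,
\[
\sup_{t\in\mathbb{R}}\int\tr|u(x,t)|^{2n+2}\dd x
\le\int\tr|u_0|^{2n+2}\dd x+O(\hbar^2).
\]
So none of these norms ever exceeds its initial value by more than
$O(\hbar^2)$, even after dispersive shocks have formed. This conclusion needs
the exact constant in (\ref{main}).

\paragraph{Radius of convergence.}
Since $C_n^{1/2n}\to2$, (\ref{main}) gives
\[
\liminf_{n\to\infty}E_{2n}^{1/2n}\ge2\sup_x\|q(x)\|_{\rm op}.
\]
Hence, if the series $\int J(\zeta)\dd x$ converges for $|\zeta|<\zeta_0$, then
$\|q(x)\|_{\rm op}\le1/(2\zeta_0)$ for all $x$. Constants attain this bound.
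It is the counterpart, for matrix potentials, of the estimate of \cite{RZ}.

\section{Conclusion.}

The generating function $q(\mt+i[\zeta])r(\mt)$ carries more information than
the conservation of its coefficients. For the defocusing NLSE with any number
of components, each even coefficient bounds a Lebesgue norm of the solution
with the best possible constant. Theorem \ref{thm} lists all linear
inequalities of this kind, and all of them follow from the one-parameter family
(\ref{keyineq}). The defocusing sign is essential: it is used in (\ref{J}) and
in Lemma \ref{l3}, and we make no claim about bounds for the focusing equation.

\end{document}
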